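\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\oc}{oc}
\DeclareMathOperator{\HW}{HW}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\energy}{energy}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Z}{\mathbb{Z}}

\title{Orthosymplectic Kostka polynomials and Kirillov-Reshetikhin crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The orthosymplectic Kostka polynomials of Braverman, Finkelberg and Travkin describe the intersection cohomology of $SO(N-1,\mathbb{C}[[t]])$-orbit closures in the affine Grassmannian of $SO(N)$. We give a positive combinatorial formula for them, for all ranks and all dominant weights. The formula sums an energy statistic over certain elements of a tensor product of column Kirillov-Reshetikhin crystals of type $A^{(2)}_{2g-1}$, which are highest weight for a subdiagram of type $D_a\times C_b$. We also give a positive formula for the Kostka polynomials $K_{\lambda,\mu}(q)$ of $\osp(2n+1|2n)$ when the orthogonal part of $\mu$ has no zero entry.
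\end{abstract}

\maketitle

\section{Introduction}
The \emph{Kostka-Foulkes polynomial} has three classical descriptions. It is an alternating sum of values of a $q$-partition function, it records intersection cohomology stalks on the affine Grassmannian \cite{Lu}, and it is the generating function of the charge on tableaux \cite{LS}. The first two descriptions make sense for every reductive group, but the third is much harder to extend. In type $A$, the charge is an energy function on Kirillov-Reshetikhin (KR) crystals \cite{NY}. Choi, Kim and Lee \cite{CKL} obtained an energy formula in type $C$, and in type $B$ for spin weights. Their idea is to replace the weights by their complements in a rectangle, so that a Morris type recurrence can be compared with operations on column KR crystals. Gerber, Ion, Lecouvey and Lenart \cite{GILL} later derived identities of this kind from the dual Cauchy formula for Koornwinder polynomials.

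This paper concerns the corresponding problem for Lie superalgebras. Consider $\osp(M|2m)$ with a Borel subalgebra whose simple roots are all odd, and let $R_1^+$ be the set of odd positive roots. For dominant weights $\lambda,\mu$ of $SO(M)\times Sp(2m)$, the \emph{orthosymplectic Kostka polynomial} is
\begin{equation}\label{eq:K}
K_{\lambda,\mu}(q)=\sum_{w\in W}(-1)^w\,[e^{w(\lambda+\rho)-(\mu+\rho)}]\prod_{\alpha\in R_1^+}\frac{1}{1-qe^{\alpha}},
\end{equation}
where $W$ and $\rho$ are the Weyl group and the Weyl vector of $SO(M)\times Sp(2m)$, and the bracket extracts a coefficient.

Braverman, Finkelberg and Travkin introduced these polynomials for $\osp(2n|2n)$ and $\osp(2n|2n-2)$ \cite[Section 3.3]{BFT1}. They proved that, up to normalization, these are the Poincar\'e polynomials of the intersection cohomology stalks of $SO(N-1,\mathbb{C}[[t]])$-orbit closures in the affine Grassmannian of $SO(N)$, where $N=2n+1$ or $2n$. In \cite{BFT2} they gave a similar interpretation for $\osp(2n+1|2n)$ on the mirabolic affine Grassmannian of $Sp(2n)$, when the orthogonal part $\mu^O$ of $\mu$ has positive entries. The coefficients are therefore nonnegative for geometric reasons. To our knowledge, no positive combinatorial formula has been found.

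We give such a formula in all of these cases (Theorems \ref{thm:even} and \ref{thm:odd}), as summarized in Table \ref{table}. The type $C$ polynomials of \cite{CKL} are the special case in which the orthogonal parts of $\lambda$ and $\mu$ vanish (Remark \ref{rmk:C}).

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}\hline
Superalgebra & Weights & Crystal of type $A^{(2)}_{2g-1}$\\\hline
$\osp(2n|2n)$, $\osp(2n|2n-2)$ & all $\lambda,\mu$ & tensor product of column KR crystals\\\hline
$\osp(2n+1|2n)$ & all $\lambda$, and $\mu^O_n\geq1$ & level one Demazure crystals\\\hline
\end{tabular}
\caption{The two formulas.}\label{table}
\end{table}

Following the idea of \cite{CKL}, we complement the orthogonal and symplectic parts of $\lambda$, now in two rectangles of widths $a$ and $b$. The result is a weight of $D_a\times C_b$, the diagram obtained by deleting the node $a$ from $A^{(2)}_{2(a+b)-1}$. The main new ingredient is a set of recurrences that move the deleted node one step (Lemma \ref{lem:move}). We compare them with the action of Demazure operators on paths sorted by initial direction, and finish by looking at the lowest power of $q$.

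Several tools come from earlier work. Sorting level zero paths by initial direction is the method used in \cite{LNSSS} for nonsymmetric Macdonald polynomials. A dual Cauchy kernel serves as a generating function in \cite{GILL}, and our residue computation is in the spirit of Mimachi's kernel identity \cite{Mi}. We treat sums and differences of even orthogonal characters separately, as in \cite[Section 5.2]{CKL}. For the differences we use paths fixed by a diagram automorphism, as in \cite{NS1}.

\subsection{Organization}
Section \ref{sec:prel} fixes notation and recalls the path realization of KR crystals. Section \ref{sec:obj} introduces admissible paths and atom systems. The two main theorems are stated and proved in Sections \ref{sec:even} and \ref{sec:odd}, and Section \ref{sec:future} collects some questions. Lemma \ref{lem:move} is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prel}
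\subsection{Partitions and orthogonal complements}
Partitions may have zero parts. For a partition $\kappa$ with $n$ parts and $g\geq\kappa_1$, let $\oc(\kappa,g)=(g-\kappa_n,\dots,g-\kappa_1)$ be its orthogonal complement \cite{CKL}. We write $\kappa^{[g]}$ for the conjugate of $\oc(\kappa,g)$, regarded as a partition with $g$ parts. If $n\geq1$, then $\kappa^{[g]}$ has $g-\kappa_1$ parts equal to $n$ and $\kappa_n$ parts equal to $0$, and
\begin{equation}\label{eq:oc}
\kappa^{[g+1]}=(n,\kappa^{[g]}).
\end{equation}
For a vector $\kappa$, we write $\kappa^-$ for the result of negating its last entry.

\subsection{Roots and characters}
Let $2m-1\leq M\leq 2m+2$. Let $z_1,\dots,z_{\lfloor M/2\rfloor}$ and $x_1,\dots,x_m$ be the torus coordinates of $SO(M)$ and $Sp(2m)$, and let $R_0^+$ be the usual positive roots of the product. List the variables as $x_1,z_1,x_2,\dots$ if $M\leq 2m$, and as $z_1,x_1,z_2,\dots$ if $M>2m$. The set $R_1^+$ consists of the $\alpha$ with $e^\alpha=ww'$ or $e^\alpha=w/w'$, where $w$ precedes $w'$, one is an $x$ and the other is a $z$. For odd $M$ it also contains the $\alpha$ with $e^\alpha=x_i$. The sets $R_i=R_i^+\cup-R_i^+$ are $W$-stable.

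We write dominant weights as $\mu=(\mu^O,\mu^S)$ and Weyl characters as $\chi$. For a Laurent polynomial $f$, put
\[
L_\mu(f)=[e^\mu]\ f\,\frac{\prod_{\alpha\in R_0^+}(1-e^{-\alpha})}{\prod_{\alpha\in R_1^+}(1-qe^{-\alpha})},\qquad\text{so that}\qquad K_{\lambda,\mu}(q)=L_\mu(\chi_\lambda).
\]
Deleting the first variable $w$ of the list gives another root datum of the same family. Let $c$ be the coordinate of $\mu$ at $w$, and let $\mu'$ be the rest of $\mu$. Since the fraction above involves no positive power of $w$,
\begin{equation}\label{eq:drop}
L_\mu(f)=L_{\mu'}([w^c]f)\qquad\text{if $f$ has degree at most $c$ in $w$.}
\end{equation}

In particular, each polynomial $K_{\lambda,\mu}$ of $\osp(2n|2n-2)$ equals one of $\osp(2n|2n)$: put the same large part in front of $\lambda^S$ and $\mu^S$. For $\osp(2n|2n)$ the substitution $z_n\mapsto z_n^{-1}$ preserves $R_0^+$ and $R_1^+$. Hence $K_{\lambda,\mu}$ is unchanged when $\lambda^O_n$ and $\mu^O_n$ are both negated. We therefore always assume that $\mu^O$ is a partition.

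Let $\mathcal X=\{x_i^{\pm1}\}$, and let $\mathcal Z=\{z_i^{\pm1}\}$, with $1$ adjoined if $M$ is odd. For $\mathcal W=\mathcal X$ or $\mathcal Z$, put
\[
k_{\mathcal W}(y)=y^{|\mathcal W|/2}\prod_{w\in\mathcal W}(1+w/y)=k_{\mathcal W}(y^{-1}).
\]
Let $o_\kappa$ be the sum of the type $D$ characters indexed by the set $\{\kappa,\kappa^-\}$. The dual Cauchy identities (see \cite[Lemmas 4--6]{BG}, after a change of sign of one set of variables) read
\begin{equation}\label{eq:cauchy}
\begin{aligned}
\prod_{j=1}^bk_{\mathcal X}(v_j)&=\sum_{\kappa\subseteq(b^m)}\chi^C_\kappa(x)\,\chi^C_{\kappa^{[b]}}(v),\\
\prod_{j=1}^ak_{\mathcal Z}(u_j)&=\begin{cases}\sum_{\kappa\subseteq(a^n)}o_\kappa(z)\,o_{\kappa^{[a]}}(u)&\text{if }M=2n,\\[2pt]
\sum_{\kappa\subseteq(a^n)}\chi^B_\kappa(z)\,o_{\kappa^{[a]}+(\frac12,\dots,\frac12)}(u)&\text{if }M=2n+1.\end{cases}
\end{aligned}
\end{equation}
The Weyl character formula also gives
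\begin{equation}\label{eq:diff}
\chi^C_\kappa(z)\prod_{i=1}^n(z_i-z_i^{-1})=\chi^D_{\kappa+(1^n)}(z)-\chi^D_{(\kappa+(1^n))^-}(z).
\end{equation}

\subsection{Demazure operators}
We identify $(\beta,d)\in\Z^g\oplus\Z$ with the monomial $q^dy^\beta$ in $q,y_1,\dots,y_g$. For $g\geq3$, the simple roots of $A^{(2)}_{2g-1}$ are given by
\[
e^{\alpha_0}=\frac{q^2}{y_1y_2},\qquad e^{\alpha_j}=\frac{y_j}{y_{j+1}}\quad(1\leq j<g),\qquad e^{\alpha_g}=y_g^2 .
\]
The coroots take the values $-\beta_1-\beta_2$, $\beta_j-\beta_{j+1}$ and $\beta_g$ on $(\beta,d)$. Let $s_j$ be the simple reflections and let $\pi_jf=(f-e^{-\alpha_j}s_jf)/(1-e^{-\alpha_j})$. The substitution $\sigma:y_1\mapsto q^2/y_1$ exchanges the nodes $0$ and $1$, so $\pi_0=\sigma\pi_1\sigma$. For $\gamma\in\Z^g$ we put $\sigma\gamma=(-\gamma_1,\gamma_2,\dots,\gamma_g)$. The operators $\sigma,\pi_1,\dots,\pi_g$ make sense for every $g\geq1$.

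Whenever a decomposition $g=a+b$ is fixed, we use the variables
\begin{equation}\label{eq:uv}
u_j=q/y_{a+1-j}\quad(1\leq j\leq a),\qquad v_j=y_{a+j}\quad(1\leq j\leq b).
\end{equation}
For $a\geq2$, the nodes in $J_a=\{0,\dots,g\}\setminus\{a\}$ give the usual simple roots of $D_a$ in $u$ and of $C_b$ in $v$. We also put $J_1=\{2,\dots,g\}$.

We treat two cases in parallel, called \emph{plain} and \emph{twisted}. In the plain case let $\tau=\sigma$. In the twisted case let $\tau$ be the Demazure operator of the root $q^2/y_1^2$, whose reflection is $\sigma$. For $0\leq a<g$ put
\[
V_a=\pi_{a+1}\cdots\pi_{g-1}\pi_g\pi_{g-1}\cdots\pi_{a+1},\qquad U_a=\pi_a\cdots\pi_1\,\tau\,\pi_1\cdots\pi_a .
\]
Let $U_a^+=U_a$, except that $U_0^+=1+\sigma$ in the plain case.

Let $Y=\{w_1,\dots,w_l\}$ be a set of variables. Suppose $f(w;\,\cdot\,)$ is invariant under signed permutations of its last $l-1$ arguments. Define
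\[
\Sym^D_Yf=\sum_{i=1}^l\sum_{w=w_i^{\pm1}}\frac{f(w;Y\setminus w_i)}{\prod_{j\neq i}(1-w_j/w)(1-w_j^{-1}/w)},\qquad \Sym^C_Yf=\Sym^D_Y\frac{f}{1-w^{-2}}.
\]
The Demazure operator of a longest element is the Weyl symmetrizer. This has two consequences.
\begin{itemize}
\item If $f$ is invariant under signed permutations of $y_{a+2},\dots,y_g$, then $V_af$ is the type $C$ Weyl symmetrization of $f$ in $y_{a+1},\dots,y_g$. It equals $\Sym^Cf$, with $w=y_{a+1}$.
\item If $f$ is invariant under signed permutations of $q/y_1,\dots,q/y_a$, then $U^+_af$ equals $\Sym^Df$ in the plain case and $\Sym^Cf$ in the twisted case, with $w=q/y_{a+1}$. Apart from the plain case with $a=0$, this is the Weyl symmetrization of type $D_{a+1}$ or $C_{a+1}$.
\end{itemize}
For the plain case with $a\geq 1$, note that $\sigma f=f$ gives $U_af=\pi_a\cdots\pi_2\pi_1\pi_0\pi_2\cdots\pi_af$.

\subsection{KR crystals}
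Let $g\geq3$. A \emph{path} is a piecewise linear map $p:[0,1]\to\mathbb R^g\oplus\mathbb R$ with $p(0)=0$. Put $h(s)=\langle p(s),\alpha_j^\vee\rangle$ and $h_{\min}=\min h$. Littelmann's root operator \cite{Li1} is
\[
(f_jp)(s)=p(s)-c(s)\alpha_j,\qquad c(s)=\min\Big(1,\ \min_{s'\geq s}h(s')-h_{\min}\Big),
\]
provided $c(1)=1$; otherwise $f_jp=0$. Its inverse $e_j$ is defined when $h_{\min}\leq-1$.

Let $\xi$ be a partition with $g$ parts and $\Omega(\xi)\subset\Z^g$ its orbit under signed permutations. Let $B_0(\xi)$ be the set generated by the root operators from the straight path to $(\xi,0)$. We use the following known results.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item \cite{Li1} For a path in $B_0(\xi)$, the endpoint and the numbers $h_{\min}$ are integral, and all velocities lie in the affine Weyl group orbit of $(\xi,0)$. The straight path to any point of this orbit lies in $B_0(\xi)$.
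\item \cite{NS2}, \cite[Proposition 3.1.3]{NS3} The projections to $\mathbb R^g$ of the paths in $B_0(\xi)$ form a finite crystal. It is isomorphic to the tensor product of the KR crystals $B^{k,1}$, where $k$ runs over the column lengths of $\xi$. Each projected path has exactly one lift to $B_0(\xi)$ whose initial velocity has the form $(\gamma,0)$.
\item \cite{Li2} If a finite set of paths with integral endpoints is stable under the root operators of a finite root system, then its character $\sum e^{p(1)}$ is the sum of $\chi_{p(1)}$ over its paths killed by all the $e_j$.
\end{enumerate}
\end{thm}

Let $B(\xi)$ consist of the paths $s\mapsto p(s)+s(0,d)$ with $p\in B_0(\xi)$ and $d\in\Z$. It is generated by the straight paths to $\Omega(\xi)\times\Z$, so it is stable under $\sigma$. For $\gamma\in\Omega(\xi)$, let $B_\gamma\subset B(\xi)$ be the set of paths with initial velocity $(\gamma,0)$. By (1), such a path is connected to the straight path to $(\gamma,0)$, and hence lies in $B_0(\xi)$. By (2), the union of the $B_\gamma$ is therefore a copy of the tensor product of KR crystals.

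\section{Combinatorial objects and atom systems}\label{sec:obj}
In this section we define the paths that appear in our formula, and we isolate the properties of their generating functions that the proof needs.

\begin{definition}\label{def:adm}
Let $\mu^O,\mu^S$ be partitions with $n$ parts. Choose $a\geq\max(2,\mu^O_1)$ and $b\geq\max(1,\mu^S_1)$, and put
\[
g=a+b,\qquad \xi=(\mu^O+\mu^S)^{[g]}.
\]
The \emph{degree} of a weight is the exponent of $q$ when its monomial is written in $q,u,v$. For $p\in B(\xi)$ with initial velocity $(\gamma,d)$, let $Q(p)$ be the partition obtained by sorting $|\gamma_{a+1}|,\dots,|\gamma_g|$. We call $p$ \emph{$\mu$-admissible} if its initial velocity has degree $0$ and $Q(p)\subseteq(\mu^S)^{[b]}$. In that case we set
\[
\energy_\mu(p)=\deg p(1)+\big|(\mu^S)^{[b]}/Q(p)\big| .
\]
\end{definition}

The condition on the degree selects one shift of each path in $\bigcup B_\gamma$. Thus the admissible paths form a subset of the tensor product of the crystals $B^{g-\mu^O_i-\mu^S_i,1}$ for $1\leq i\leq n$.

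\begin{definition}
An \emph{atom system} on $\Omega=\Omega(\xi)$ is a family $(A_\gamma)_{\gamma\in\Omega}$ in $\Z[q^{\pm1}][y_1^{\pm1},\dots,y_g^{\pm1}]$ with the following properties.
\begin{itemize}
\item[(A1)] For $1\leq j\leq g$, $\pi_jA_\gamma$ equals $A_\gamma+A_{s_j\gamma}$, $A_\gamma$ or $0$, according as $\langle\gamma,\alpha_j^\vee\rangle$ is positive, zero or negative.
\item[(A2)] In the plain case, $\tau A_\gamma=q^{2\gamma_1}A_{\sigma\gamma}$. In the twisted case, $\tau A_\gamma$ equals $A_\gamma+q^{2\gamma_1}A_{\sigma\gamma}$, $A_\gamma$ or $0$, according as $\gamma_1$ is negative, zero or positive.
\item[(A3)] The coefficient of $y^\gamma$ in $A_\gamma$ is $1$. If $y^\beta$ occurs in $A_\gamma$, then $\beta\in\conv(\Omega)$, and every face of $\conv(\Omega)$ containing $\beta$ contains $\gamma$.
\end{itemize}
For $g=0$ the only atom system is the constant $1$.
\end{definition}

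If $\xi_1\leq n$, then (A3) shows that all exponents of $y_j$ in $A_\gamma$ lie in $[-n,n]$, and that $y_j^{\pm n}$ occurs only if $\gamma_j=\pm n$. When we extract the coefficient of a power of $y_j$, we renumber the remaining variables in order.

\begin{lem}\label{lem:top}
Let $(A_\gamma)$ be an atom system for $\xi=(n,\xi')$ with $n\geq1$. Given $\gamma'\in\Omega(\xi')$, insert $\pm n$ at position $j$ to obtain $\gamma$. Then $A'_{\gamma'}=[y_j^{\pm n}]A_\gamma$ depends neither on $j$ nor on the sign, and $(A'_{\gamma'})$ is an atom system.
\end{lem}
\begin{proof}
If all exponents in $f$ lie in $[-n,n]$, a check on monomials gives, for $j<g$,
\[
[y_{j+1}^n]\pi_jf=[y_j^n]f,\qquad [y_g^{-n}]\pi_gf=[y_g^n]f,\qquad [y_j^{-n}]\pi_jf=[y_{j+1}^{-n}]f.
\]
Take $f=A_\gamma$ and use (A1) and (A3). It follows that $A'_{\gamma'}$ is unchanged when we move the inserted $n$ to the right, change its sign at position $g$, or move the inserted $-n$ to the left. This proves the first claim.

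For $g=1$ the second claim is (A3). Let $g\geq2$. To check (A2), and (A1) at the nodes $j<g-1$, insert at position $g$. To check (A1) at the last node, insert at position $1$. In each case the operator commutes with the extraction of the coefficient. Finally, (A3) is inherited because $\conv(\Omega(\xi'))\times\{n\}$ is a face of $\conv(\Omega(\xi))$.
\end{proof}

\begin{lem}\label{lem:exist}
For $g\geq3$, the sums $A_\gamma=\sum_{p\in B_\gamma}e^{p(1)}$ form a plain atom system. If $\xi_g=0$, the sums over the $\sigma$-fixed paths of $B_\gamma$, for $\gamma_1=0$, form a twisted atom system in $y_2,\dots,y_g$. Atom systems of both kinds exist for every $g\geq 0$ and every $\xi$.
\end{lem}
\begin{proof}
Consider a $j$-string in $B(\xi)$. Its top path has $h_{\min}=0$, so the initial slope of $h$ is nonnegative there. The operator $f_j$ changes the initial velocity $\eta$ of a path only if $h(s)>h_{\min}$ for all $s>0$. In that event the path is the top of its string, its initial slope is positive, and $c(s)=h(s)$ for small $s$, so the new initial velocity is $s_j\eta$. Hence there are two kinds of strings:
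\begin{itemize}
\item all paths have the same initial velocity $\eta$, and $\langle\eta,\alpha_j^\vee\rangle\geq0$;
\item the top path has initial velocity $\eta$ with $\langle\eta,\alpha_j^\vee\rangle>0$, and the others have $s_j\eta$.
\end{itemize}
The operator $\pi_j$ sends both the top term of a string and the whole string to the whole string. This gives (A1). Since $\sigma$ sends the velocity $(\gamma,0)$ to $(\sigma\gamma,2\gamma_1)$, we get (A2).

The endpoint of a path is a convex combination of its velocities, in which the initial velocity has positive weight. This gives the second part of (A3). If the endpoint of $p\in B_\gamma$ projects to the vertex $\gamma$, then $p$ projects to a straight path, so $p$ is straight by Theorem \ref{thm:known}(2). This gives the first part.

A path is $\sigma$-fixed exactly when its first coordinate vanishes identically. Such paths are stable under $e_j,f_j$ for $j\geq2$. They have the same function $h$ for the nodes $0$ and $1$, and these nodes are not adjacent. So $f_0f_1$ acts on them as the root operator of $\alpha_0+\alpha_1$, where $e^{\alpha_0+\alpha_1}=q^2/y_2^2$. The arguments above now give the twisted axioms.

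For the last statement, put enough large parts in front of $\xi$ and remove them with Lemma \ref{lem:top}.
\end{proof}

Fix an atom system. Let $P,Q$ be partitions with $a$ and $b$ parts, whose parts together are those of $\xi$. Put
\[
A^{(a)}_\gamma=q^{-(\gamma_1+\dots+\gamma_a)}A_\gamma,\qquad A_{P,Q}=\sum_{\gamma\in\Omega(P)\times\Omega(Q)}A^{(a)}_\gamma .
\]
The $A^{(a)}_\gamma$ satisfy (A1) for $j\neq a$. If $a\geq1$, they satisfy (A2) without the power of $q$. Hence $A_{P,Q}$ is invariant under signed permutations of $u$ and of $v$.

\begin{lem}\label{lem:orbit}\leavevmode
\begin{enumerate}
\item If $P$ has $a+1$ parts, then $V_aA_{P,Q}=\sum_rq^{-r}A_{P\setminus r,\,Q\cup r}$. The sum is over the distinct parts $r$ of $P$ that are at least as large as every part of $Q$.
\item Let $P$ have $a<g$ parts, with $a\geq1$ in the plain case. Then $U_aA_{P,Q}=\sum_rq^{-r}A_{P\cup r,\,Q\setminus r}$. The sum is over the distinct parts $r$ of $Q$ that are at least as large as every part of $P$.
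\item In the plain case, $V_0U_0A_{\emptyset,\xi}=q^{-2\xi_1}A_{\emptyset,\xi}$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose the simple Demazure operators of a finite Weyl group act on a family as in (A1). The Weyl symmetrizer then kills every member with nondominant index and fixes every orbit sum. So it sends a member with dominant index to its orbit sum.

In (1), the dominant indices satisfy $\gamma_{a+1}\geq\dots\geq\gamma_g\geq0$, and $A^{(a+1)}_\gamma=q^{-r}A^{(a)}_\gamma$ with $r=\gamma_{a+1}$.

In (2), they satisfy $0\leq-\gamma_1\leq\dots\leq-\gamma_{a+1}$ in the twisted case and $|\gamma_1|\leq-\gamma_2\leq\dots\leq-\gamma_{a+1}$ in the plain case. In the plain case both signs of $\gamma_1$ occur in $A_{P,Q}$, so the type $D$ orbits combine into full signed orbits. Here $A^{(a)}_\gamma=q^{-r}A^{(a+1)}_\gamma$ with $r=-\gamma_{a+1}$.

In (3), we have $\sigma A_{\emptyset,\xi}=\sum_\gamma q^{-2\gamma_1}A_\gamma$, and the only dominant index is $\xi$.
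\end{proof}

\section{Kostka polynomials for $\osp(2n|2n)$ and $\osp(2n|2n-2)$}\label{sec:even}
We now state and prove the main result. By the remarks after \eqref{eq:drop}, it is enough to consider $\osp(2n|2n)$ with $\mu^O_n\geq0$.

Given dominant weights $\lambda,\mu$, let $\kappa=(\lambda^O_1,\dots,\lambda^O_{n-1},|\lambda^O_n|)$. Choose $a,b$ as in Definition \ref{def:adm}, with $a\geq\kappa_1$ and $b\geq\lambda^S_1$. Let $\HW(\lambda,\mu)$ be the set of $\mu$-admissible paths $p$ such that
\[
e_jp=0\ \text{ for all }j\neq a,\qquad e^{p(1)}\in q^{\Z}\,u^{\kappa^{[a]}}v^{(\lambda^S)^{[b]}}.
\]
If $\lambda^O_n\neq0$, then the last part of $\kappa^{[a]}$ is zero. In that case $\sigma$ acts on $\HW(\lambda,\mu)$ and preserves $\energy_\mu$.

\begin{thm}\label{thm:even}
We have
\[
K_{\lambda,\mu}(q)=\sum_pq^{\energy_\mu(p)},
\]
where $p$ runs over
\begin{itemize}
\item all of $\HW(\lambda,\mu)$, if $\lambda^O_n=0$;
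\item representatives of the $\sigma$-orbits in $\HW(\lambda,\mu)$, if $\lambda^O_n>0$;
\item representatives of the $\sigma$-orbits of size two in $\HW(\lambda,\mu)$, if $\lambda^O_n<0$.
\end{itemize}
\end{thm}

\begin{rmk}\label{rmk:C}
Suppose $\lambda^O=\mu^O=0$. Taking the constant term in $z_1$ in $L_\mu(\chi_\lambda)$ removes the factor $(1-qz_1/x_1)^{-1}$ and substitutes $z_1^{-1}=q/x_1$ in the others. The factors linking $x_1$ to $z_2,\dots,z_n$ then cancel. Continuing with $z_2,\dots,z_n$, we find that $K_{\lambda,\mu}(q)$ is the Lusztig $q$-weight multiplicity of type $C_n$ for $(\lambda^S,\mu^S)$, evaluated at $q^2$.
\end{rmk}

\begin{example}
Let $n=2$, $\mu^O=(2,2)$, $\mu^S=(0,0)$, $a=2$ and $b=1$. Then $\xi=(2,0,0)$ and $(\mu^S)^{[1]}=(2)$, so all $36$ elements of $B^{1,1}\otimes B^{1,1}$ are admissible. We record a path by its displacements on $[0,\frac12]$ and $[\frac12,1]$. The paths killed by $e_0,e_1,e_3$ are as follows.
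\[
\begin{array}{c|c|c|c|c}
p&Q(p)&\energy_\mu(p)&\kappa&\lambda^S\\\hline
(v_1,\ v_1)&(2)&0&(2,2)&(0,0)\\
(v_1,\ qu_1)&(2)&1&(2,1)&(1,0)\\
(u_1,\ qv_1)&(0)&3&(2,1)&(1,0)\\
(u_1,\ u_1)&(0)&2&(1,1)&(1,1)\\
(u_1,\ q^2u_2^{\pm1})&(0)&4&(2,0)&(1,1)\\
(v_1,\ q^2v_1^{-1})&(2)&2&(2,2)&(1,1)\\
(u_1,\ q^2u_1^{-1})&(0)&4&(2,2)&(1,1)
\end{array}
\]
The last two paths are fixed by $\sigma$. For $\lambda^S=(1,1)$ we get $K_{\lambda,\mu}=q^2+q^4$ when $\lambda^O=(2,2)$, and $K_{\lambda,\mu}=0$ when $\lambda^O=(2,-2)$. In the first case the alternating sum \eqref{eq:K} reads $(3q^2+q^4)-q^2-q^2$.
\end{example}

\subsection{Recurrences for the Kostka polynomials}
For any of our root data, define
\[
F_\mu^{a,b}=L_\mu(\mathcal K),\qquad \mathcal K=\theta\prod_{j=1}^ak_{\mathcal Z}(u_j)\prod_{j=1}^bk_{\mathcal X}(v_j).
\]
We regard it as a function of $y_1,\dots,y_{a+b}$ through \eqref{eq:uv}. In the plain case $\theta=1$, and we put $\nu=\mu^O$. The twisted case is used only when $M=2n$ and all parts of $\mu^O$ are positive. There $\theta=\prod_i(z_i-z_i^{-1})$, and we put $\nu=\mu^O-(1^n)$. By \eqref{eq:drop},
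\begin{equation}\label{eq:dropF}
F^{a,b}_\mu=F^{a,b}_{\mu'}\quad\text{if the first variable is $x_1$ and $b=\mu_1^S$, or is $z_1$ and $a=\nu_1$.}
\end{equation}
For $\osp(2n|2n)$, all exponents of $u_j$ and $v_j$ in $F_\mu^{a,b}$ lie in $[-n,n]$, and
\begin{equation}\label{eq:topF}
[u_j^{\pm n}]F^{a,b}_\mu=F^{a-1,b}_\mu,\qquad[v_j^{\pm n}]F^{a,b}_\mu=F^{a,b-1}_\mu .
\end{equation}

\begin{lem}\label{lem:move}
Let $n,b\geq1$ and $a\geq0$. Write $F=F_\mu^{a,b}$ and $\widetilde F=F_\mu^{a+1,b-1}$.
\begin{enumerate}
\item For $\osp(2n|2n)$ and $b>\mu^S_1$, we have $F=q^nV_a\widetilde F$.
\item For $\osp(2n|2n)$ and $a>\nu_1$, we have $\widetilde F=q^nU_aF$.
\item For $\osp(2n|2n-2)$ and $a\geq\nu_1$, we have $\widetilde F=q^nU^+_a(y_{a+1}^{-1}F)$.
\item For $\osp(2n-1|2n)$ and $b>\mu^S_1$, we have $F=q^nV_a\big((y_{a+1}/q)^{1/2}\widetilde F\big)$.
\item For $\osp(2n+1|2n)$ and $a\geq\mu^O_1\geq1$, we have $\widetilde F=q^nU_a\big((q/y_{a+1})^{1/2}F\big)$.
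\end{enumerate}
\end{lem}

The proof is a residue computation, given in Appendix \ref{app}. Parts (4) and (5) are needed only in Section \ref{sec:odd}.

\subsection{Recurrences for the atoms}
For the rest of this section, $\mu$ is a weight of $\osp(2n|2n)$. Let $a\geq\nu_1$ and $b\geq\mu_1^S$, and take any atom system for $\xi=(\nu+\mu^S)^{[a+b]}$. Define
\[
G_\mu^{a,b}=\sum_{Q\subseteq(\mu^S)^{[b]}}q^{|(\mu^S)^{[b]}/Q|}\,A_{P,Q},
\]
where $(P,Q)$ runs over the splittings of $\xi$ into $a$ and $b$ parts. For $n\geq1$, the partition $\xi$ has $(a-\nu_1)+(b-\mu_1^S)$ parts equal to $n$. Therefore
\begin{equation}\label{eq:count}
\text{in each term of $G_\mu^{a,b}$, at least $a-\nu_1$ parts of $P$ equal $n$.}
\end{equation}

\begin{lem}\label{lem:G}
Let $n\geq1$, $a\geq\nu_1$ and $b>\mu_1^S$. Write $G=G_\mu^{a,b}$ and $\widetilde G=G_\mu^{a+1,b-1}$. Then
\[
G=q^nV_a\widetilde G,\qquad G=q^{2n}V_aU_aG .
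\]
If $a>\nu_1$, then also $\widetilde G=q^nU_aG$.
\end{lem}
\begin{proof}
Write $Q=(r,Q')$, where $r\leq n$ is the largest part. By \eqref{eq:oc}, we have $Q\subseteq(\mu^S)^{[b]}$ if and only if $Q'\subseteq(\mu^S)^{[b-1]}$. The first skew shape then has $n-r$ more cells than the second. With Lemma \ref{lem:orbit}(1), this gives the first identity.

In the plain case with $a=0$, the second identity is Lemma \ref{lem:orbit}(3). Otherwise, expand $q^nU_aG$ by Lemma \ref{lem:orbit}(2). The terms with $r=n$ add up to $\widetilde G$, because by \eqref{eq:count} every $P$ occurring in $\widetilde G$ has a part $n$.

A term with $r<n$ can arise only if $P$ has no part $n$. If $a>\nu_1$, this is excluded by \eqref{eq:count}, which proves the last identity. In general, such a term $A_{P\cup r,Q\setminus r}$ has a part $n$ in $Q\setminus r$ and none in $P\cup r$. So $V_a$ kills it, and $q^{2n}V_aU_aG=q^nV_a\widetilde G=G$.
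\end{proof}

\subsection{Proof of Theorem \ref{thm:even}}
For $n\geq1$, call a Laurent polynomial in $q,y_1,\dots,y_g$ \emph{small} if all exponents of all the $y_j$ lie in $[-(n-1),n-1]$.

\begin{lem}\label{lem:small}
Let $T$ be a product of operators in which one factor is $\tau$ or $\tau-1$, and every other factor is $\pi_j$ or $\pi_j-1$ with $j\geq1$. If $f$ is small and $q^{2n}Tf=f$, then $f=0$.
\end{lem}
\begin{proof}
All the factors preserve smallness. Those with $j\geq1$ do not decrease the lowest exponent of $q$, and the remaining factor decreases it by at most $2(n-1)$. If $f\neq0$, then every power of $q$ in $q^{2n}Tf$ is higher than the lowest one in $f$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:FG}
In both the plain and the twisted case, $F_\mu^{a,b}=G_\mu^{a,b}$ for all $a\geq\nu_1$, all $b\geq\mu^S_1$, and every atom system.
\end{proposition}
\begin{proof}
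We use induction on $n$, and for fixed $n$ on $g=a+b$. For $n=0$ both sides equal $1$. Let $n\geq1$. By Lemma \ref{lem:move}(1) and the first identity of Lemma \ref{lem:G}, we may assume $b=\mu_1^S$. Then $\xi$ has $k=a-\nu_1$ parts equal to $n$, and none of them lies in a $Q$ occurring in $G_\mu^{a,b}$. Let $\mu'$ be obtained from $\mu$ by deleting $\mu_1^S$, and $\mu''$ by deleting $\mu_1^O$ as well. Write $F=F_\mu^{a,b}$ and $G=G_\mu^{a,b}$. By \eqref{eq:dropF}, $F=F_{\mu'}^{a,b}$.

(Case 1: $k=0$) Here $F=F_{\mu''}^{a,b}$ by \eqref{eq:dropF}. The partitions $\xi$ and $(\mu^S)^{[b]}$ are the same for $\mu$ and $\mu''$, so $G=G_{\mu''}^{a,b}$. The induction on $n$ applies.

(Case 2: $k\geq2$) The power $v_j^{\pm n}$ does not occur in $F=F_{\mu'}^{a,b}$, since only $n-1$ variables $x_i$ remain. It does not occur in $G$, by (A3). By \eqref{eq:topF} and Lemma \ref{lem:top},
\[
[u_j^{\pm n}](F-G)=F_\mu^{a-1,b}-G_\mu^{a-1,b},
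\]
where the last term is formed with the atom system $A'$. This vanishes by the induction on $g$, so $F-G$ is small. By Lemma \ref{lem:move}(1),(2) and Lemma \ref{lem:G}, both $F$ and $G$ are fixed by $q^{2n}U_{a-1}V_{a-1}$. Lemma \ref{lem:small} gives $F=G$.

(Case 3: $k=1$) Put $H=F_{\mu''}^{a-1,b+1}$ and $F^\circ=q^ny_a^{-1}H$. By Lemma \ref{lem:move}(3) and \eqref{eq:dropF},
\[
F=U^+_{a-1}F^\circ .
\]
Expand $G$ in the $A_\gamma^{(a)}$. Each index $\gamma$ has exactly one entry $\pm n$, which lies among the first $a$ entries. Let $G^\circ$ be the sum of the terms with $\gamma_a=-n$. Then
\[
G=U^+_{a-1}G^\circ .
\]
Indeed, this follows from (A2) in the plain case with $a=1$. In the other cases $U_{a-1}$ acts on $G^\circ$ as the Weyl symmetrizer, and $G^\circ$ contains all the terms of $G$ with dominant index. It remains to prove $F^\circ=G^\circ$.

The polynomial $H$ is small. By this and (A3), the only power $y_j^{\pm n}$ that can occur in $F^\circ$ or $G^\circ$ is $y_a^{-n}$. By \eqref{eq:topF}, \eqref{eq:dropF} and Lemma \ref{lem:top},
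\[
[y_a^{-n}]F^\circ=q^nF_{\mu''}^{a-1,b}=q^nF_\mu^{a-1,b},\qquad [y_a^{-n}]G^\circ=q^nG_\mu^{a-1,b}.
\]
These agree by induction, so $F^\circ-G^\circ$ is small.

Let $T=V_{a-1}U_{a-1}$. Form $\overline T$ from this product by replacing each $\pi_j$ with $\pi_j-1$, and in the twisted case also $\tau$ with $\tau-1$. Consider a term $A_\gamma$ of $G^\circ$. By (A1) and (A2), the factors of $\overline T$ move the entry $-n$ to position $1$ and change it to $n$, producing a factor $q^{-2n}$. They then move it to position $g$, change it to $-n$, and return it to position $a$. Hence $\overline TG^\circ=q^{-2n}G^\circ$.

For the Demazure operator $\pi$ of a root $\alpha$, and a weight $\beta$ with $\langle\beta,\alpha^\vee\rangle=1$, we have
\[
(\pi-1)(e^\beta f)=e^{\beta-\alpha}\,\pi f .
\]
We also have $\sigma(y_1^{-1}f)=q^{-2}y_1\,\sigma f$. Following the monomial $y_a^{-1}$ along the same route, we obtain
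\[
\overline T(y_a^{-1}H)=q^{-2}y_a^{-1}\,TH .
\]
We claim that $TH=q^{-2(n-1)}H$. For $n=1$ this holds because $H=1$. For $n\geq2$, choose an atom system for $\mu''$ by Lemma \ref{lem:exist}. Then $H=G_{\mu''}^{a-1,b+1}$ by the induction on $n$, and the claim is the second identity of Lemma \ref{lem:G}. Therefore $\overline TF^\circ=q^{-2n}F^\circ$, and Lemma \ref{lem:small} gives $F^\circ=G^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Take the plain atom system of Lemma \ref{lem:exist}. Then $A^{(a)}_\gamma$ is the character of the paths whose initial velocity has degree $0$ and projects to $\gamma$. So Proposition \ref{prop:FG} says that
\[
F^{a,b}_\mu=\sum_{p\ \mu\text{-admissible}}q^{|(\mu^S)^{[b]}/Q(p)|}\,e^{p(1)} .
\]
For $j\in J_a$, the operators $e_j,f_j$ either fix the initial velocity or apply $s_j$ to it, and $\alpha_j$ has degree $0$. Thus they preserve admissibility, $Q$ and $\energy_\mu$.

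Expand the right side in characters of $D_a\times C_b$ by Theorem \ref{thm:known}(3), and the left side by \eqref{eq:cauchy}. Let $K^+$ and $K^-$ denote $K_{(\kappa,\lambda^S),\mu}$ and $K_{(\kappa^-,\lambda^S),\mu}$. Comparing coefficients gives
\begin{equation}\label{eq:sum}
\sum_{p\in\HW(\lambda,\mu)}q^{\energy_\mu(p)}=\begin{cases}K^+&\text{if }\kappa_n=0,\\K^++K^-&\text{if }\kappa_n>0.\end{cases}
\end{equation}
This settles the case $\kappa_n=0$. For $\kappa_n>0$ we claim that
\begin{equation}\label{eq:fixed}
\sum_{p\in\HW(\lambda,\mu),\ \sigma p=p}q^{\energy_\mu(p)}=K^+-K^- .
\end{equation}

Suppose $\mu^O_n=0$. Then $K^+=K^-$ by the symmetry $z_n\mapsto z_n^{-1}$. Both $\xi$ and $(\mu^S)^{[b]}$ have $\mu^S_n$ zero parts, so for an admissible $p$ all the zero parts of $\xi$ lie in $Q(p)$. The initial velocity of $p$ therefore has $\gamma_1\neq0$, and $p$ is not fixed by $\sigma$. Both sides of \eqref{eq:fixed} vanish.

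Suppose $\mu_n^O\geq1$. Apply the twisted case of Proposition \ref{prop:FG} with $(a-1,b)$, in the variables $y_2,\dots,y_g$. The relevant partition is $\xi$ with one zero part removed, so we may use the twisted atom system of Lemma \ref{lem:exist}. Then $G_\mu^{a-1,b}$ is the generating function of the $\sigma$-fixed admissible paths. These paths are stable under the root operators of $C_{a-1}\times C_b$, and such a path is highest weight for these operators exactly when it is highest weight for $J_a$. Expanding as before, now with \eqref{eq:diff}, gives \eqref{eq:fixed}.

The theorem follows by taking half the sum and half the difference of \eqref{eq:sum} and \eqref{eq:fixed}.
\end{proof}

\section{Kostka polynomials for $\osp(2n+1|2n)$}\label{sec:odd}
In this case the half-integer powers in Lemma \ref{lem:move}(4),(5) can be absorbed into a weight of level one. Adjoin a weight $\Lambda$ with $\langle\Lambda,\alpha_j^\vee\rangle=\delta_{j,0}$, and define $\Lambda'$ by $e^{\Lambda'}=e^\Lambda y_1/q$. These are fundamental weights for the nodes $0$ and $1$. Let $S_0$ consist of the highest weight elements of the two corresponding highest weight crystals. For a subset $S$ of the union of these crystals, let $\mathcal F_cS$ be its closure under the $f_j$ with $j\in J_c$.

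Let $\lambda,\mu$ be dominant weights of $SO(2n+1)\times Sp(2n)$ with $\mu^O_n\geq1$. Choose $a\geq\max(2,\lambda_1^O,\mu_1^O)$ and $b\geq\max(1,\lambda^S_1,\mu^S_1)$. Put $g=a+b$, $c_0=a$, and $c_i=g-\mu_i^S$ for $1\leq i\leq n$. Define
\[
\mathcal D_\mu=\mathcal F_{c_0}\mathcal F_{\mu^O_1}\mathcal F_{c_1}\mathcal F_{\mu_2^O}\cdots\mathcal F_{\mu^O_n}\mathcal F_{c_n}S_0,\qquad
N_\mu=\sum_{i=1}^n(n-i+1)(c_{i-1}+c_i-2\mu_i^O).
\]

\begin{thm}\label{thm:odd}
With these assumptions,
\[
K_{\lambda,\mu}(q)=\sum_pq^{N_\mu+d(p)} .
\]
The sum is over the $p\in\mathcal D_\mu$ such that $e_jp=0$ for all $j\neq a$ and the weight of $p$ has the form $e^\Lambda q^{d(p)}u^{(\lambda^O)^{[a]}}v^{(\lambda^S)^{[b]}}$.
\end{thm}
\begin{proof}
For $1\leq c\leq g$, let $\Pi_c$ be the Demazure operator of the longest element for $J_c$. Put
\[
\phi_c=e^\Lambda\prod_{j\leq c}(y_j/q)^{1/2},\qquad \widehat F^c=\phi_c\,F^{c,g-c}.
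\]
The weight of $\phi_c$ pairs to zero with $\alpha_j^\vee$ for $j\in J_c$. So $\phi_c$ commutes with $\Pi_c$, and $\widehat F^c$ is invariant under the corresponding reflections. Parts (5) and (4) of Lemma \ref{lem:move} therefore become
\[
\widehat F^{c+1}=q^m\,\Pi_{c+1}\widehat F^c\ \text{ for }\osp(2m+1|2m),\qquad \widehat F^c=q^m\,\Pi_c\widehat F^{c+1}\ \text{ for }\osp(2m-1|2m).
\]
In the first relation only the type $D$ factor of $\Pi_{c+1}$ acts nontrivially, and in the second only the type $C$ factor of $\Pi_c$. Hence, when one relation is iterated, the outermost operator absorbs the others.

For $i=1,\dots,n$ in turn, put $m=n-i+1$ and proceed as follows. Use the first relation to pass from $c_{i-1}$ down to $\mu_i^O\geq1$, and delete $z_i$ by \eqref{eq:dropF}. Then use the second relation to pass from $\mu_i^O$ up to $c_i$, and delete $x_i$. We end at $\osp(1|0)$, where
\[
\widehat F^{c}=e^\Lambda\prod_{j\leq c}(1+y_j/q)=\Pi_c(e^\Lambda+e^{\Lambda'})
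\]
is $\phi_c$ times the sum of the two half-spin characters. Altogether,
\[
\phi_aF_\mu^{a,b}=q^{N_\mu}\,\Pi_{c_0}\Pi_{\mu_1^O}\Pi_{c_1}\cdots\Pi_{\mu^O_n}\Pi_{c_n}(e^\Lambda+e^{\Lambda'}).
\]
By \cite{Ka}, the operator $\mathcal F_c$ takes a Demazure crystal to a Demazure crystal that is a union of $J_c$-components, and it acts on characters by $\Pi_c$. So the right side is $q^{N_\mu}$ times the character of $\mathcal D_\mu$. Decomposing $\mathcal D_\mu$ into $J_a$-components and comparing with \eqref{eq:cauchy} proves the theorem.
\end{proof}

\section{Concluding remarks and Future directions}\label{sec:future}
\begin{itemize}
\item Theorem \ref{thm:odd} does not cover weights with $\mu_n^O=0$, which also lie outside the stalk formula of \cite{BFT2} quoted in the introduction. The degree bound in Appendix \ref{app} fails once the remaining parts of $\mu^O$ are all zero. We expect that a union of several Demazure crystals is needed there.
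\item It would be useful to restate Theorem \ref{thm:even} in terms of oscillating tableaux like those of \cite{CKL}, with a rule that reads off $Q(p)$ directly.
\item The group of type $D_a\times C_b$ plays no visible role in the geometry of \cite{BFT1}. We do not know a geometric explanation of Proposition \ref{prop:FG}.
\end{itemize}

\appendix
\section{Proof of Lemma \ref{lem:move}}\label{app}
In each part of the lemma, the left side is $L_\mu(\mathcal K)$ for a kernel $\mathcal K=\mathcal K(Y;Y')$, and the right side moves one variable from $Y$ to $Y'$. In (1) and (4), $Y$ is the set of $v$-variables and $(\mathcal W,\mathcal W')=(\mathcal X,\mathcal Z)$. In (2), (3) and (5), $Y$ is the set of $u$-variables and $(\mathcal W,\mathcal W')=(\mathcal Z,\mathcal X)$. Put $d=|\mathcal W|$ and $d'=|\mathcal W'|$.

If $\mathcal W=\mathcal Z$ and we are in the plain case, let $\omega(y)=1-y^{-2}$ and $\Sym=\Sym^D$. Otherwise let $\omega=1$ and $\Sym=\Sym^C$. By \eqref{eq:uv} and the descriptions of $V_a$ and $U_a^+$, all five assertions say that $L_\mu(\mathcal K-\mathcal K')=0$, where
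\[
\mathcal K'=q^{d'/2}\,\Sym_Y\Big(y^{(d-d')/2}\,\mathcal K\big(Y\setminus y;\ Y'\cup\{y/q\}\big)\Big)
\]
and $y$ is the distinguished variable. Let $\ell$ be the degree of $\mathcal K$ in each variable of $\mathcal W$. Thus $\ell=b$ in (1) and (4), and $\ell=a+1+\mu_1^O-\nu_1$ in the other parts.

(Step 1) Consider the form
\[
\frac{\omega(y)\prod_{w'\in\mathcal W'}(1+qw'/y)}{\prod_{w\in\mathcal W}(1+w/y)\prod_{t\in Y}(1-t/y)(1-t^{-1}/y)}\ \frac{dy}{y}.
\]
The fraction tends to $1$ at infinity, so the finite residues add up to $1$. At $y=0$ the fraction vanishes to order $d-d'+2|Y|$, less $2$ if $\omega\neq1$. This order is positive in all five cases, so there is no pole at $0$. In (5), the pole at $y=-1$ is cancelled by $\omega$.

Multiply by $\mathcal K$. The residues at $y=t^{\pm1}$ for $t\in Y$ add up to $\mathcal K'$. Now fix $w\in\mathcal W$ with $w\neq1$, and let $R_i(w)$ be the set of roots in $R_i$ in which $w$ has positive exponent. The factor of $\mathcal K/\theta$ that depends on $w$ is
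\[
w^{|Y|}\prod_{t\in Y}(1+t/w)(1+t^{-1}/w).
\]
The product of $1-w''/w$ over $w''\in\mathcal W\setminus w$ equals $\prod_{\alpha\in R_0(w)}(1-e^{-\alpha})$, times an extra factor $1-w^{-2}$ if $\mathcal W=\mathcal Z$. The extra factor cancels against $\omega$ in the plain case. In the twisted case it cancels against $\theta$, leaving one more power of $w$. So the contribution of $y=-w$ is
\[
E_w=C_w\,w^\ell\,\frac{\prod_{\alpha\in R_1(w)}(1-qe^{-\alpha})}{\prod_{\alpha\in R_0(w)}(1-e^{-\alpha})},
\]
where $C_w$ is a Laurent polynomial in the other torus variables. We conclude that $\mathcal K-\mathcal K'=\sum_wE_w$.

(Step 2) Define
\[
\Delta=\frac{\prod_{\alpha\in R_0}(1-e^\alpha)}{\prod_{\alpha\in R_1}(1-qe^\alpha)},\qquad
\Psi=\sum_{s\in W}s\left(e^\mu\,\frac{\prod_{\alpha\in R_1^+}(1-qe^{-\alpha})}{\prod_{\alpha\in R_0^+}(1-e^{-\alpha})}\right),
\]
where $\Delta$ is expanded in powers of $q$. Let $\overline\Psi$ be the image of $\Psi$ under $e^\beta\mapsto e^{-\beta}$. For a $W$-invariant Laurent polynomial $f$, averaging the definition of $L_\mu$ over $W$ gives
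\[
|W|\,L_\mu(f)=[e^0]\ f\,\Delta\,\overline\Psi .
\]
We apply this to $f=\mathcal K-\mathcal K'$. In the product $E_w\Delta$, the denominator of $E_w$ cancels, and so does every factor of $\Delta$ containing a negative power of $w$. Hence all exponents of $w$ in $E_w\Delta$ are at least $\ell$. It now suffices to show that all exponents of $w$ in $\Psi$ have absolute value less than $\ell$.

(Step 3) Expanding the numerator writes $\Psi$ as a combination of Weyl characters $\chi_\beta$, with $\beta$ not necessarily dominant and
\[
\beta+\rho=\mu+\Big(\rho-\frac12\sum_{\alpha\in R_1^+}\alpha\Big)+\frac12\sum_{\alpha\in R_1^+}\pm\alpha .
\]
Consider the coordinates belonging to $\mathcal W$. On these the vector in parentheses has a constant value $\eta$, and each of them occurs in exactly $d'$ roots of $R_1^+$. Let $\rho_{\max}$ be the largest of these coordinates of $\rho$. Each $\chi_\beta$ is zero or, up to sign, an irreducible character whose highest weight plus $\rho$ lies in $W(\beta+\rho)$. So the exponents of $w$ in $\chi_\beta$ are bounded in absolute value by
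\[
\max_i|\mu_i+\eta|+d'/2-\rho_{\max},
\]
where $i$ runs over the coordinates of $\mathcal W$. The values are as follows.
\[
\begin{array}{c|c|c|c|c|c}
\text{part}&d&d'&\eta&\rho_{\max}&\text{bound}\\\hline
(1)&2n&2n&0&n&\mu_1^S\\
(2)&2n&2n&0&n-1&\mu_1^O+1\\
(3)&2n&2n-2&0&n-1&\mu_1^O\\
(4)&2n&2n-1&\frac12&n&\mu_1^S\\
(5)&2n+1&2n&-\frac12&n-\frac12&\mu_1^O
\end{array}
\]
The last row uses $\mu_1^O\geq1$. In each row, the hypothesis of the lemma says that $\ell$ exceeds the bound. This completes the proof. \qed

\begin{thebibliography}{LNSSS}
\bibitem[BFT1]{BFT1} A. Braverman, M. Finkelberg and R. Travkin, \emph{Orthosymplectic Satake equivalence}, arXiv:1912.01930.
\bibitem[BFT2]{BFT2} A. Braverman, M. Finkelberg and R. Travkin, \emph{Orthosymplectic Satake equivalence, II}, arXiv:2207.03115.
\bibitem[BG]{BG} D. Bump and A. Gamburd, \emph{On the averages of characteristic polynomials from classical groups}, Comm. Math. Phys. 265 (2006).
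\bibitem[CKL]{CKL} H. Choi, D. Kim and S. J. Lee, \emph{Lusztig $q$-weight multiplicities and Kirillov-Reshetikhin crystals}, arXiv:2412.20757.
\bibitem[GILL]{GILL} T. Gerber, B. Ion, C. Lecouvey and C. Lenart, \emph{Quantized Howe-type dualities via Koornwinder polynomials and the $X=K$ phenomenon}, arXiv:2607.03966.
\bibitem[Ka]{Ka} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. 71 (1993).
\bibitem[LS]{LS} A. Lascoux and M.-P. Sch\"utzenberger, \emph{Sur une conjecture de H. O. Foulkes}, C. R. Acad. Sci. Paris 286 (1978).
\bibitem[LNSSS]{LNSSS} C. Lenart, S. Naito, D. Sagaki, A. Schilling and M. Shimozono, \emph{A uniform model for Kirillov-Reshetikhin crystals III: Nonsymmetric Macdonald polynomials at $t=0$ and Demazure characters}, arXiv:1511.00465.
\bibitem[Li1]{Li1} P. Littelmann, \emph{Paths and root operators in representation theory}, Ann. of Math. 142 (1995).
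\bibitem[Li2]{Li2} P. Littelmann, \emph{Characters of representations and paths in $\mathfrak h^*_{\mathbb R}$}, Proc. Sympos. Pure Math. 61 (1997).
\bibitem[Lu]{Lu} G. Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque 101--102 (1983).
\bibitem[Mi]{Mi} K. Mimachi, \emph{A duality of Macdonald-Koornwinder polynomials and its application to integral representations}, Duke Math. J. 107 (2001).
\bibitem[NS1]{NS1} S. Naito and D. Sagaki, \emph{Lakshmibai-Seshadri paths fixed by a diagram automorphism}, J. Algebra 245 (2001).
\bibitem[NS2]{NS2} S. Naito and D. Sagaki, \emph{Crystal of Lakshmibai-Seshadri paths associated to an integral weight of level zero for an affine Lie algebra}, Int. Math. Res. Not. (2005).
\bibitem[NS3]{NS3} S. Naito and D. Sagaki, \emph{Lakshmibai-Seshadri paths of level-zero shape and one-dimensional sums associated to level-zero fundamental representations}, Compos. Math. 144 (2008).
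\bibitem[NY]{NY} A. Nakayashiki and Y. Yamada, \emph{Kostka polynomials and energy functions in solvable lattice models}, Selecta Math. 3 (1997).
\end{thebibliography}

\end{document}
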